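\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}
\def\lo{\longrightarrow}
\def\ol{\overline}
\def\wt{\widetilde}
\def\bQ{{\mathbb Q}}
\def\bP{{\mathbb P}}
\def\bF{{\mathbb F}}
\def\cO{{\cal O}}
\def\cW{{\cal W}}
\def\cD{{\cal D}}
\def\cM{{\cal M}}
\def\gr{{\rm gr}}
\def\parno{\par\noindent}

\begin{document}
\title{The log $l$-adic monodromy-weight conjecture
implies the semisimplicity of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parno{\bf Abstract.---}
We prove that K.~Kato's log $l$-adic monodromy-weight conjecture implies
the Grothendieck-Serre semisimplicity conjecture for all smooth projective
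varieties in characteristic $p>0$. It also implies that homological and
numerical equivalence coincide for Andr\'e's motivated cycles over
$\ol{\bF}_p$. The log hard Lefschetz conjecture has the same consequences.
The proof rests on an unconditional theorem: an arbitrary algebraic cycle
can be encoded in the two rulings of the exceptional quadric of a projective
variety with one ordinary double point.

$${\bf Contents}$$
\parno \S1. Introduction
\medskip
\parno Part I. Algebraic cycles and ordinary double points
\parno \S2. Cohomological preliminaries
\parno \S3. A finite morphism to a quadric
\parno \S4. A contractible cone
\parno \S5. The nodal variety of a cycle
\medskip
\parno Part II. Consequences of the log conjectures
\parno \S6. Two SNCL schemes
\parno \S7. Semisimplicity and independence of $l$
\medskip
\parno Appendix
\parno \S8. The weight spectral sequence relative to an SNCD
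\medskip
\parno References

\section{Introduction}

Let $\kappa$ be an algebraically closed field and let $l$ be a prime number
invertible in $\kappa$. Let $X$ be a proper SNCL(=simple normal crossing
log) scheme of pure dimension $d$ over the log point of $\kappa$. Denote by
$H^q_{\log}(X)$ its geometric Kummer log \'etale cohomology with
coefficients in $\bQ_l$. Extending the work of Rapoport and Zink \cite{rz},
Nakayama \cite{nd} has constructed a weight spectral sequence converging to
$H^q_{\log}(X)$ and has proved that it degenerates at $E_2$. Let $\gr_k$
denote the graded pieces of the resulting filtration and let $N$ be the
monodromy operator. We consider the following two conjectures.

\begin{conj}[{\bf Log $l$-adic monodromy-weight conjecture}; Kato,
see {\cite[(1.1)]{nb}}]\label{conj:mw}
If $X$ is projective, then
$N^e\colon \gr_{q+e}H^q_{\log}(X)\lo \gr_{q-e}H^q_{\log}(X)(-e)$
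is bijective for all $q,e\geq 0$.
\end{conj}

\begin{conj}[{\bf Log hard Lefschetz conjecture}; \cite{ns}]\label{conj:hl}
If $L$ is an ample line bundle on $X$, then
$c_1(L)^e\colon H^{d-e}_{\log}(X)\lo H^{d+e}_{\log}(X)(e)$
is bijective for all $e\geq 0$.
\end{conj}

For the special fiber of a semistable family, (\ref{conj:mw}) is Deligne's
conjecture. This is a theorem in equal characteristic (\cite{dw2},
\cite{it}), and in mixed characteristics it is known, for example, for
complete intersections (\cite{sc}). Both conjectures are known for $H^1$
(\cite{ac}), and their Hodge theoretic analogues are theorems (\cite{fj}).
In \cite{nb} Nakkajima has formulated a relative monodromy-weight conjecture
for an SNCL scheme with a horizontal divisor and has shown that it is
equivalent to (\ref{conj:mw}).

Two earlier results derive the monodromy-weight conjecture from conjectures
on algebraic cycles. M.~Saito \cite{sa} has derived it from Grothendieck's
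standard conjectures. Kato, Nakayama and Usui \cite{knu} have derived it from
a log Tate conjecture and the semisimplicity of Frobenius. Here we prove an
implication in the opposite direction.

Andr\'e's {\it motivated classes} \cite{an} are obtained from algebraic
classes by adjoining the inverses of the Lefschetz isomorphisms (see
(\ref{defi:mot})). We call a cohomology class {\it negligible} if it is
orthogonal to all motivated classes. In characteristic $0$, Hodge theory
shows that a negligible motivated class vanishes. In characteristic $p>0$
this is an open problem.

\begin{theo}\label{theo:main}
Assume one of the following$:$
\par
$({\rm a})$ {\rm (\ref{conj:mw})} holds for the projective SNCL schemes over
$\kappa$ with three irreducible components and no triple points.
\par
$({\rm b})$ {\rm (\ref{conj:hl})} holds for the projective SNCL schemes over
$\kappa$ with two irreducible components.
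\parno
Then, on every smooth projective variety over $\kappa$, every negligible
algebraic class is zero.
\end{theo}

\begin{coro}\label{coro:ss}
Assume {\rm (a)} or {\rm (b)} for $\kappa=\ol{\bF}_p$. Then the following
hold$:$
\par
$(1)$ Frobenius acts semisimply on the $l$-adic cohomology of every smooth
projective variety over a finite field of characteristic $p$.
\par
$(2)$ For every smooth projective variety $V$ over a finitely generated
field $K$ of characteristic $p$, the Galois representations
$H^i(V_{\ol K},\bQ_l)$ are semisimple.
\par
$(3)$ Over $\ol{\bF}_p$, every negligible motivated class is zero. That is,
homological and numerical equivalence coincide for motivated cycles.
\par
$(4)$ Over $\ol{\bF}_p$, the Lefschetz standard conjecture for all varieties
implies that homological and numerical equivalence coincide for algebraic
cycles.
\end{coro}

Thus (\ref{conj:mw}), and with it the relative conjecture of \cite{nb}, is at
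least as strong as the Grothendieck-Serre conjecture in characteristic $p$.
We do not prove (\ref{conj:mw}) or (\ref{conj:hl}). We also do not claim that
our SNCL schemes are special fibers, so the theorem does not show that
Deligne's conjecture has these consequences.

The geometric input is the following unconditional theorem. On a smooth
quadric $Q$ of dimension $2m$, let $\delta$ be the difference of the classes
of two $m$-planes from different rulings.

\begin{theo}\label{theo:node}
Let $V$ be a smooth projective variety over $\kappa$ and let $x$ be the
cohomology class of a $j$-dimensional cycle on $V$ with rational
coefficients. Let $m\geq 3j+2$. There exists a projective variety $Y^\flat$
of dimension $2m+1$, smooth except for one ordinary double point, with the
following properties. Let $Y$ be the blow-up of that point, let
$\iota\colon Q\lo Y$ be the exceptional quadric and set
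$\delta_Y:=\iota_*\delta$.
\par
$(1)$ $\delta_Y=0$ if and only if $x=0$.
\par
$(2)$ If $x$ is negligible, then $\delta_Y$ is negligible.
\parno
The same $Y^\flat$ can be taken for any given finite set of primes $l$.
\end{theo}

It also determines the strength of a variant of \cite[Problem 13.14]{nb},
in which the $l$-adic and crystalline cohomologies are replaced by the
$l$-adic and $l'$-adic ones.

\begin{coro}\label{coro:ind}
Let $\kappa=\ol{\bF}_p$ and let $l,l'\neq p$. The $l$-adic and $l'$-adic log
Betti numbers of all projective SNCL schemes agree if and only if $l$-adic and
$l'$-adic homological equivalence agree on all smooth projective varieties.
\end{coro}

See \cite{vd} for other statements equivalent to the latter condition.

Let us explain the proofs. We first turn $x$ into a finite morphism $W\lo Q$
along which the pull-back of $\delta$ records $x$. We then construct a nodal
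variety which contains the cone over the image of $W$ and is otherwise
general. If $\delta_Y$ is nonzero and negligible, gluing a quadric to $Y$
along $Q$ violates (\ref{conj:hl}). To violate (\ref{conj:mw}) we use a
hyperplane section of $Y^\flat\times Y^\flat$. Its singular locus has two
disjoint components, and we find a relation between their vanishing cycles
which gives an element of the kernel of $N$.

Nodes have been related to cycles by Thomas \cite{th}. There the cycle passes
through many nodes of a smoothable hypersurface, whereas here it is represented
by an exceptional class of a single node. The replacement of a cycle by a
Chern class in \S3 follows Kleiman \cite{kg}, and the description of double
points by a Fitting ideal is standard (cf.~\cite{klu}).

In \S2 we collect cohomological facts. In \S3 and \S4 we construct $W$ and
the cone, and in \S5 we prove (\ref{theo:node}). In \S6 we prove
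(\ref{theo:main}), and in \S7 the two corollaries. In \S8, which is
independent of the rest, we answer negatively the question on
$E_2$-degeneration raised in \cite[(12.6)]{nb}.

\bigskip
\parno{\bf Notations.}
(1) A variety is an integral scheme of finite type over $\kappa$.
\par
(2) $H^i$ is \'etale cohomology with coefficients in $\bQ_l$ and $H_i$ is
Borel-Moore homology. For $Z$ smooth of pure dimension $d$ we identify
$H_i(Z)$ with $H^{2d-i}(Z)$. We omit Tate twists except when Frobenius is
involved.
\par
(3) We use the same letter for a line bundle and its first Chern class.

\bigskip\bigskip
\parno{\bf\Large Part I. Algebraic cycles and ordinary double points}

\section{Cohomological preliminaries}

Let $V$ be a smooth projective variety of dimension $d$ and let $L$ be ample.
By \cite[(4.1.1)]{dw2} the map $L^e\colon H^{d-e}(V)\lo H^{d+e}(V)$ is
bijective for $e\geq 0$. We extend its inverse by zero in the other degrees
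and regard it as a class on $V\times V$.

\begin{defi}[cf.~{\cite[\S2]{an}}]\label{defi:mot}
Let $\{\cM(V)\subset H^*(V)\}_V$ be the smallest family of $\bQ$-subspaces
which contains the algebraic classes and these inverses, and which is stable
under cup products, pull-backs and push-forwards. A class is {\it motivated}
if it lies in the $\bQ_l$-span of $\cM(V)$. It is {\it negligible} if it is
orthogonal to $\cM(V)$. A linear map between finite direct sums of groups
$H^i(V)$ is {\it motivated} if its components are given by motivated classes.
\end{defi}

Composites and transposes of motivated maps are motivated, and motivated maps
preserve motivated classes.

\begin{lemm}\label{lemm:inv}
The inverse of a bijective motivated map $f\colon M_1\lo M_2$ is motivated.
\end{lemm}
\begin{proof}
The Lefschetz isomorphisms and their inverses give motivated isomorphisms
$\lambda_k\colon M_k\lo M_k^\vee$ with motivated inverses. Hence
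$g:=\lambda_1^{-1}\circ{}^tf\circ\lambda_2$ is motivated and bijective. By
the Cayley-Hamilton theorem $(gf)^{-1}$ is a polynomial in $gf$. Therefore
$f^{-1}=(gf)^{-1}g$ is motivated.
\end{proof}

We use the weak Lefschetz theorem of Deligne and Beilinson.

\begin{theo}[{\cite[Lemma 3.3]{be}, \cite{ka}}]\label{theo:wl}
Let $U$ be a smooth locally closed subvariety of dimension $d$ of a
projective space. For a general hyperplane $\Pi$, the restriction
$H^i(U)\lo H^i(U\cap \Pi)$ is bijective for $i<d-1$.
\end{theo}

\begin{defi}
Let $Z$ be a smooth projective variety. A closed subset $B\subsetneq Z$ is
{\it contractible} if there is a morphism $g$ from $Z$ to a projective space
which is an immersion on $Z\setminus B$ and maps $B$ to one point outside
$g(Z\setminus B)$.
\end{defi}

\begin{lemm}\label{lemm:dec}
Let $B\subset Z$ be contractible, let $\eta$ be ample on $Z$ and let
$i<d:=\dim Z$. Then the sequence
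$$0\lo H_{2d-i}(B)\lo H^i(Z)\lo H^i(Z\setminus B)\lo 0$$
is exact, and $a\longmapsto (\eta^{d-i}a)|_B$ maps $H_{2d-i}(B)$ bijectively
onto $H^{2d-i}(B)$.
\end{lemm}
\begin{proof}
By the decomposition theorem \cite{bbd},
$Rg_*\bQ_l[d]\simeq {\rm IC}_{g(Z)}\oplus\bigoplus_e K_e[-e]$, where the $K_e$
are vector spaces placed at the point $g(B)$. At that point the stalk of
${\rm IC}_{g(Z)}$ lies in degrees $<0$ and its costalk lies in degrees $>0$.
Hence $H_{2d-i}(B)=K_{i-d}$, $H^{2d-i}(B)=K_{d-i}$ and
$H^i(Z\setminus B)=IH^i(g(Z))$. This proves the exactness. The last assertion
is the relative hard Lefschetz theorem \cite{bbd}.
\end{proof}

\section{A finite morphism to a quadric}

In the rest of Part I we fix $V,x,j,m$ as in (\ref{theo:node}). Set
$P:=\bP^{2m+1}$ and let $Q\subset P$ be a smooth quadric with hyperplane
class $h$. The space $H^*(Q)$ is spanned by $\delta$ and the powers of $h$,
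and
\begin{equation*}
h\delta=0,\qquad \int_Q\delta^2=2(-1)^m. \tag{3.0.1}\label{eqn:q}
\end{equation*}

\begin{prop}\label{prop:w}
There exist a smooth projective variety $W$ of dimension $m+j$, a finite
morphism $\pi\colon W\lo Q$ and a closed subscheme $\Delta\subset Q$ with
the following properties$:$
\par
$(1)$ The class $\pi^*\delta$ vanishes if and only if $x=0$. It is negligible
if $x$ is negligible.
\par
$(2)$ The morphism $\pi$ is a closed immersion over $Q\setminus\Delta$. The
schemes $\Delta$ and $\wt\Delta:=\pi^{-1}(\Delta)$ are smooth of pure
dimension $2j$ $($or empty$)$. The morphism $\wt\Delta\lo\Delta$ is flat of
degree $2$ and \'etale on a dense open subset.
\par
$(3)$ If $I_\Delta\subset\cO_P$ is the ideal of $\Delta$, then
$I_\Delta\lo I_\Delta\cdot\pi_*\cO_W$ is surjective.
\end{prop}
\begin{proof}
{\it Construction.}
The class $y:=x\times\delta$ on $V\times Q$ has codimension
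$c:=\dim V-j+m$. The Chern character identifies $K_0\otimes\bQ$ with the
rational Chow ring. Hence there are $\xi\in K_0(V\times Q)$ and an integer
$k>0$ such that ${\rm ch}(\xi)=ky$. Every vector bundle is a quotient of a
direct sum of copies of $A^{-1}$ for some ample $A$. Thus we can write
$\xi=[F_0]-r[A^{-1}]$ with a vector bundle $F_0$ of rank $r$. After adding
copies of $A^{-1}$ to $F_0$, we have $b:=r-c>0$. Set
$$V':=V\times\bP^b,\qquad n:=\dim V',\qquad\text{so that}\quad r=n+m-j.$$
Let $F$ be the pull-back of $F_0$ to $V'\times Q$, twisted by a high power
$M$ of an ample line bundle. Then $F$ is ample, and its global sections take
arbitrary $3$-jets at any three distinct points. Let $W$ be the zero scheme of
a general section $s$ of $F$ and let $\pi$ be the projection to $Q$.

We repeatedly use the following dimension count: if each point of a
parameter space of dimension $e$ imposes more than $e$ independent linear
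conditions on $s$, then a general $s$ satisfies the conditions at no point.
For example, a point of $V'\times Q$ and a covector $\lambda\neq0$ of the
fiber of $F$, taken up to scalars, depend on $n+2m+r-1$ parameters. The
equations $s=0$, $\lambda\circ ds=0$ are $r+n+2m$ conditions. Hence $s$ is
transversal to the zero section, and $W$ is smooth of pure dimension $m+j$.

The complement in $\bP(F)$ of the ample divisor defined by $s$ is affine, and
it is an ${\mathbb A}^{r-1}$-bundle over $(V'\times Q)\setminus W$. By Artin
vanishing and duality, $H^i_c((V'\times Q)\setminus W)=0$ for $i\leq m+j$.
Therefore
\begin{equation*}
H^i(V'\times Q)\overset{\sim}{\lo}H^i(W)\qquad (i<m+j).
\tag{3.1.1}\label{eqn:lw}
\end{equation*}
In particular $W$ is nonempty and connected.

\smallskip
(1): We have ${\rm ch}(\xi\otimes M)=kye^M$. The formula
$\log c=\sum_{i\geq1}(-1)^{i-1}(i-1)!\,{\rm ch}_i$ for the total Chern class
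gives
$$c(F)=(1+M-A)^r\exp\bigl(k'y(1+M)^{-c}\bigr),\qquad
k':=(-1)^{c-1}(c-1)!\,k.$$
Each of $M$ and $A$ is the sum of a class on $V'$ and a multiple of $h$.
Since $h\delta=0$ and $r>n$, we have $\delta(M-A)^r=0$. Also $\delta^3=0$.
Hence
\begin{equation*}
\int_W u|_W\cdot\pi^*\delta=\int_{V'\times Q}u\,\delta\,c_r(F)
=k'\int_{V'\times Q}u\,x\,\delta^2\,\psi
\qquad(u\in H^{2j}(V'\times Q)),
\tag{3.1.2}\label{eqn:ch}
\end{equation*}
where $\psi$ is the component of codimension $b$ of $(1+M-A)^r(1+M)^{-c}$.
If $M$ restricts to $\cO(t)$ on $\bP^b$, then $\psi|_{\bP^b}$ has degree
$t^b\neq0$, because $A|_{\bP^b}=0$ and $r-c=b$. For $u\in H^{2j}(V)$, the
number (\ref{eqn:ch}) is therefore $2(-1)^mk't^b\int_Vux$. Thus $x\neq0$
implies $\pi^*\delta\neq0$.

By (\ref{eqn:lw}) every class in $H^{2j}(W)$ is of the form $u|_W$, and by
(\ref{lemm:inv}) $u$ is motivated if $u|_W$ is. The right hand side of
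(\ref{eqn:ch}) is the pairing of $x$ with the push-forward of
$k'u\delta^2\psi$ to $V$. The remaining assertions of (1) follow.

\smallskip
(2): The subschemes of length $3$ of the fibers $V'\times\{q\}$ form a family
of dimension $3n+2m$. Each imposes $3r=3n+3m-3j>3n+2m$ conditions. Hence all
fibers of $\pi$ have length $\leq2$, and $\pi$ is finite.

Let $\Delta:={\rm Hilb}^2(W/Q)$. Since $\pi_*\cO_W$ is locally generated by
two elements, $\Delta$ is the largest closed subscheme of $Q$ over which
$\pi_*\cO_W$ is locally free of rank $2$. Thus $\pi$ is a closed immersion
outside $\Delta$, and $\wt\Delta$ is the universal subscheme over $\Delta$.

Let $G$ be the product of $Q$ with the blow-up of $V'\times V'$ along the
diagonal. Let $G'\subset G$ be the exceptional divisor and set
$g:=\dim G=2n+2m$. Then $G$ is the universal subscheme over
${\rm Hilb}^2(V')\times Q$, and $\wt\Delta\subset G$ is locally defined by
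$2r$ equations. We claim that their differentials are independent at every
point of $\wt\Delta$.

Outside $G'$ the equations are $s(v_1,q)=s(v_2,q)=0$. A linear relation among
the differentials is a pair of covectors $(\lambda_1,\lambda_2)$. Both are
nonzero, by the transversality of $s$. Such a relation imposes $g$ further
conditions on the $1$-jets of $s$ at the two points. We have $g+2r-1$
parameters and $2r+g$ conditions, so no relation occurs.

At a point of $G'$, trivialize $F$ and choose \'etale coordinates $(t,u)$ on
$V'$ and $q$ on $Q$ in which the point is the direction $\partial/\partial t$
at the origin. Then $G$ has coordinates $(t_1,t_2,u,w,q)$, where $v_1=(t_1,u)$
and $v_2=(t_2,u+(t_2-t_1)w)$. The equations are
$$s(v_1,q)=0,\qquad \frac{s(v_2,q)-s(v_1,q)}{t_2-t_1}=0.$$
They hold at our point if the coefficients of $1$ and $t$ in $s$ vanish. Let
$s_2$, $a_z$, $b_z$ be the coefficients of $t^2$, $z$, $tz$ in $s$, where $z$
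runs over the $n-1+2m$ coordinates $u_i,q_i$. The linear parts of the
equations are then
$$\sum_z a_zz,\qquad s_2(t_1+t_2)+\sum_zb_zz+\sum_ia_{u_i}w_i.$$
In a relation $(\lambda_1,\lambda_2)$ we have $\lambda_2\neq0$, again by
transversality. The relation means that
$$\lambda_2(s_2)=0,\qquad \lambda_2(a_{u_i})=0,\qquad
\lambda_1(a_z)+\lambda_2(b_z)=0.$$
These are $g-1$ independent conditions in every characteristic. We have
$(g-1)+2r-1$ parameters and $2r+(g-1)$ conditions. This proves the claim.

Hence $\wt\Delta$ is smooth of pure dimension $g-2r=2j$. So is $\Delta$, by
faithfully flat descent of regularity. Each point of $G'$ imposes $2r$
conditions, so $\dim(\wt\Delta\cap G')\leq2j-1$ for general $s$. Outside
$G'$ the morphism $\wt\Delta\lo\Delta$ is \'etale.

\smallskip
(3): Locally on $P$, the module $\pi_*\cO_W$ is generated by $1$ and an
element $\theta$ with $\theta^2=\alpha\theta+\beta$, where
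$\alpha,\beta\in\cO_P$. The ideal $I_\Delta$ is generated by the coefficients
$a,b$ of all relations $a+b\theta=0$. For such a relation we have
$b\theta=-a$ and $a\theta=-b\theta^2=\alpha a-\beta b$. Both lie in the image
of $I_\Delta$.
\end{proof}

\section{A contractible cone}

\begin{lemm}\label{lemm:push}
Let $B$ be a contractible subset of a smooth projective variety $R$,
contracted by $g\colon R\lo\bP^e$. Let $Z\subset R$ be a reduced closed
subscheme of smaller dimension such that $Z\setminus B$ is smooth. Let $f$ be
a general form of sufficiently large degree on $\bP^e$ and set
$\Gamma:=Z\cap\{f\circ g=0\}$. Then $\Gamma$ is smooth and disjoint from $B$.
On the blow-up of $R$ along $\Gamma$, the strict transform $Z'$ is isomorphic
to $Z$, and $B\cup Z'$ is contractible.
\end{lemm}
\begin{proof}
The smoothness is Bertini's theorem, and $Z'\simeq Z$ because $\Gamma$ is a
Cartier divisor on $Z$. Let $I$ be the ideal of $g(B\cup Z)$ in $g(R)$. Let
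$n=\deg f$ be so large that $I(n-1)$ is generated by global sections $f_k$.
Let $z_i$ be the coordinates of $\bP^e$. The sections $f$ and $z_if_k$
generate the ideal of $\Gamma$ in $g(R)$, twisted by $\cO(n)$. Hence they
define a morphism on the blow-up of $g(R)$ along $\Gamma$. The fiber over
$(1:0:\cdots:0)$ is $g(B)\cup Z'$. The locus where the coordinate $z_if_k$
does not vanish is an affine chart of the blow-up. Its ring of functions is
generated by the ratios $f/z_if_k$ and $z_{i'}f_{k'}/z_if_k$. The morphism is
therefore an immersion outside that fiber. Compose it with the morphism
between the two blow-ups induced by $g$.
\end{proof}

\begin{prop}\label{prop:cone}
There exist a smooth projective variety $R$ of dimension $2m+2$, a smooth
divisor $C\subset R$, a smooth projective variety $\cW$ of dimension $m+j+1$
and a finite morphism $\nu\colon\cW\lo C$ with the following properties$:$
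\par
$(1)$ $R$ is the blow-up of a point on a smooth projective variety $R^\flat$.
The exceptional divisor $E\simeq P$ meets $C$ transversally in $Q$.
\par
$(2)$ We have $\nu^{-1}(E)=W$ as schemes and $\nu|_W=\pi$. There is a
retraction $\varpi\colon\cW\lo W$.
\par
$(3)$ $\nu$ is a closed immersion outside a closed subset of $R$ of dimension
$\leq2j+1$.
\par
$(4)$ $B:=E\cup\nu(\cW)$ is contractible.
\end{prop}
\begin{proof}
Let $R_0$ be the blow-up of a point of $\bP^{2m+2}$. It is a $\bP^1$-bundle
over $P$, and the exceptional divisor $E$ is a contractible section. Let
$C_0$, $\cD$, $\cW_0$, $\wt\cD$ be the pull-backs of this bundle to $Q$,
$\Delta$, $W$, $\wt\Delta$. They are smooth.

Apply (\ref{lemm:push}) to $(R_0,E,\cD)$. We obtain a form $f$, a center
$\Gamma_1\subset\cD$ and a blow-up $R_1$ on which $E\cup\cD'$ is contractible.
The inverse image $\wt\Gamma_1=\wt\cD\cap\{f=0\}$ of $\Gamma_1$ in $\cW_0$
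is smooth for general $f$. Indeed, $\dim\wt\cD=2j+1$, and a singularity at a
point where $\wt\cD\lo\cD$ is \'etale imposes $2j+2$ conditions on $f$. The
other points form a set of dimension $\leq2j$. There the differential has
rank $2j$, so a singularity imposes $2j+1$ conditions.

Let $\cW$ be the blow-up of $\cW_0$ along $\wt\Gamma_1$. It is smooth, and the
induced morphism $\nu_1\colon\cW\lo R_1$ is finite. We claim that $\nu_1$ is
a closed immersion over $R_1\setminus\cD'$. This open set is covered by the
charts ${\rm Spec}\,\cO_{R_0}[I_{\Gamma_1}/u]$, where $u$ is a local section
of $I_{\cD}$. The inverse image of such a chart is
${\rm Spec}\,\cO_{\cW_0}[I_{\Gamma_1}/u]$. If $\theta$ is a function on
$\cW_0$, then by (\ref{prop:w}) (3) $u\theta$ is the image of some
$u'\in I_{\cD}\subset I_{\Gamma_1}$. Hence $\theta$ is the image of $u'/u$.
This proves the claim.

In particular $\nu_1(\cW)$ is smooth outside $\cD'$. It contains $\cD'$.
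Apply (\ref{lemm:push}) to $(R_1,E\cup\cD',\nu_1(\cW))$ and let $R$ be the
resulting blow-up. Its center pulls back to a Cartier divisor on $\cW$, so
$\nu_1$ lifts to $\nu\colon\cW\lo R$. Now (3) and (4) hold. Let $C$ be the
strict transform of $C_0$. Both centers are smooth and lie in the successive
strict transforms of $C_0$. Hence $C$ is smooth, and it contains $\nu(\cW)$.
Both centers are disjoint from $E$. This gives (1) and (2), with $\varpi$ the
composite $\cW\lo\cW_0\lo W$.
\end{proof}

\begin{lemm}\label{lemm:hom}
Let $T$ be $E$ or $Q$. For $i\geq4j+4$ the following map is bijective$:$
$$H_i(T)\oplus H_i(\cW)\lo H_i(T\cup\nu(\cW))\oplus H_i(W),\qquad
(\alpha,\beta)\longmapsto(\alpha+\nu_*\beta,\ \varpi_*\beta).$$
\end{lemm}
\begin{proof}
Since $\varpi$ is a retraction, $H_i(\cW)=H_i(W)\oplus{\rm Ker}\,\varpi_*$,
and ${\rm Ker}\,\varpi_*$ maps bijectively onto $H_i(\cW\setminus W)$.
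Removing a closed subset of dimension $\leq2j+1$ does not change $H_i$ for
$i\geq4j+4$. Hence $H_i(\cW\setminus W)=H_i(\nu(\cW)\setminus T)$ by
(\ref{prop:cone}) (3). In this range ${\rm Ker}\,\varpi_*$ therefore splits
the localization sequence of $T\subset T\cup\nu(\cW)$, and we obtain
$H_i(T\cup\nu(\cW))=H_i(T)\oplus{\rm Ker}\,\varpi_*$. The lemma follows.
\end{proof}

\section{The nodal variety of a cycle}

Let $g$ be a morphism contracting $B\subset R$ and set $A:=g^*\cO(1)$. Let
$\tau$ be a section of $A$ without zeros on $B$ and let $\sigma$ be the
section of $\cO(C)$ defining $C$. The sheaf $g_*(I_B^2(C))$ is coherent, and
it is invertible on $g(R\setminus B)$. Hence, for $n\gg0$, the linear system
$$\kappa\cdot\sigma\tau^n+H^0(R,I_B^2(C)\otimes A^n)$$
defines an immersion of $R\setminus B$. Let $Y$ be a general member.

Along $B$ the divisor $Y$ agrees with $C$ to first order. Hence $Y$ is smooth
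at the points of $B$, it meets $E$ transversally in $Q$, and
$$B_Y:=B\cap Y=Q\cup\nu(\cW).$$
By Bertini's theorem $Y\setminus B$ is smooth and irreducible. Since
$\dim B_Y\leq2m$, $Y$ is a smooth variety of dimension $2m+1$, and $B_Y$ is
contractible in it. The image $Y^\flat$ of $Y$ in $R^\flat$ has one singular
point, with projectivized tangent cone $Q$, and $Y$ is the blow-up of this
point. By (\ref{theo:wl}),
\begin{equation*}
H^{2m}(R\setminus B)\overset{\sim}{\lo}H^{2m}(Y\setminus B_Y).
\tag{5.0.1}\label{eqn:ly}
\end{equation*}
This is the only condition in the construction which depends on $l$, and it
can be imposed for finitely many $l$ at once.

We need to decompose motivated classes on $Y$ into {\it motivated} classes
coming from $R$, $Q$ and $\cW$. For this we use a bijection, to which
(\ref{lemm:inv}) applies. Let $\eta_R$ be ample on $R$ and consider the
motivated map
\begin{align*}
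\Theta\colon\ & H^{2m}(R)\oplus H^{2m+4}(W)\oplus H_{2m+2}(Q)\oplus
H_{2m+2}(\cW)\\
&\lo H^{2m}(Y)\oplus H_{2m+2}(W)\oplus H^{2m+4}(E)\oplus H^{2m+4}(\cW)
\end{align*}
defined by
$$\Theta(a',w,\alpha,\beta):=\bigl(a'|_Y+\iota_*\alpha+\nu_*\beta,\ \
\varpi_*\beta,\ \ (\eta_R^2a')|_E,\ \ \nu^*(\eta_R^2a')+\varpi^*w\bigr).$$

\begin{lemm}\label{lemm:th}
The map $\Theta$ is bijective.
\end{lemm}
\begin{proof}
By (\ref{lemm:dec}) for $Y$, the space $H_{2m+2}(B_Y)$ is a subspace of
$H^{2m}(Y)$ with quotient $H^{2m}(Y\setminus B_Y)$. By (\ref{lemm:hom}) for
$T=Q$, the subspace $\{a'=0,\,w=0\}$ is mapped bijectively onto
$H_{2m+2}(B_Y)\oplus H_{2m+2}(W)$. The induced map on the quotients is the
composite
\begin{align*}
H^{2m}(R)\oplus H^{2m+4}(W)
&\lo H^{2m}(R\setminus B)\oplus H^{2m+4}(B)\oplus H^{2m+4}(W)\\
&\lo H^{2m}(Y\setminus B_Y)\oplus H^{2m+4}(E)\oplus H^{2m+4}(\cW).
\end{align*}
The first arrow sends $(a',w)$ to $(a'|_{R\setminus B},(\eta_R^2a')|_B,w)$.
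It is bijective by (\ref{lemm:dec}) for $R$. The second arrow is the direct
sum of (\ref{eqn:ly}) and the transpose of the map in (\ref{lemm:hom}) for
$T=E$, $i=2m+4$.
\end{proof}

\begin{proof}[Proof of {\rm (\ref{theo:node})}]
For $a\in H^{2m}(Y)$ we have $\int_Ya\,\delta_Y=\int_Qa|_Q\,\delta$. This
vanishes for $a=a'|_Y$, because $a'|_E$ is a multiple of $h^m$. It vanishes
for $a=\iota_*\alpha$, because $\iota^*\iota_*\alpha=-h\alpha$. For
$\beta\in H_{2m+2}(\cW)=H^{2j}(\cW)$ we have
$\iota^*\nu_*\beta=\pi_*(\beta|_W)$, since $\cW\times_YQ=W$ is a smooth
divisor on $\cW$. Therefore
\begin{equation*}
\int_Y(a'|_Y+\iota_*\alpha+\nu_*\beta)\,\delta_Y=\int_W\beta|_W\cdot\pi^*\delta.
\tag{5.1.1}\label{eqn:key}
\end{equation*}
Every $a\in H^{2m}(Y)$ occurs on the left, with
$(a',w,\alpha,\beta)=\Theta^{-1}(a,0,0,0)$. Every class in $H^{2j}(W)$ is of
the form $\beta|_W$, because of the retraction $\varpi$. Hence $\delta_Y=0$
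if and only if $\pi^*\delta=0$. If $a$ is motivated, then
$\Theta^{-1}(a,0,0,0)$ is motivated by (\ref{lemm:inv}). Hence $\delta_Y$ is
negligible if $\pi^*\delta$ is. We conclude by (\ref{prop:w}) (1).
\end{proof}

\bigskip\bigskip
\parno{\bf\Large Part II. Consequences of the log conjectures}

\section{Two SNCL schemes}

Let $Z_0$ be a smooth projective variety with disjoint smooth divisors
$S_1,\ldots,S_e$. For $1\leq k\leq e$ let $Z_k$ be a smooth projective variety
containing $S_k$ as a divisor. Assume that the normal bundles of $S_k$ in
$Z_0$ and in $Z_k$ are inverse to each other. Assume also that there are ample
line bundles on $Z_0,\ldots,Z_e$ whose restrictions to the $S_k$ agree. Gluing
the $Z_k$ to $Z_0$ along the $S_k$ gives a projective $d$-semistable scheme.
It underlies an SNCL scheme $X$ (\cite[\S11]{fk}).

Set $\wt X:=\coprod_{k\geq0}Z_k$ and $S:=\coprod_{k\geq1}S_k$. Let
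$$\rho^i\colon H^i(\wt X)\lo H^i(S),\qquad
(a_k)_{k\geq 0}\longmapsto(a_0|_{S_k}-a_k|_{S_k})_{k\geq1},$$
and let $\gamma^i\colon H^i(S)\lo H^{i+2}(\wt X)$ be the sum of the Gysin maps
with the same signs. By \cite{nd} (see also \cite[(13.1), (15.3)]{nb}), the
only graded pieces of $H^q_{\log}(X)$ are
\begin{equation*}
\gr_{q-1}={\rm Coker}\,\rho^{q-1},\qquad
\gr_q={\rm Ker}\,\rho^q/{\rm Im}\,\gamma^{q-2},\qquad
\gr_{q+1}={\rm Ker}\,\gamma^{q-1}.
\tag{6.0.1}\label{eqn:gr}
\end{equation*}
Up to sign, $N\colon\gr_{q+1}\lo\gr_{q-1}$ is induced by the identity of
$H^{q-1}(S)$.

Let $Y^\flat$, $Y$, $Q$ be as in (\ref{theo:node}). The normal bundle of $Q$
in $Y$ is $\cO(-1)$. Let $L$ be the pull-back to $Y$ of a very ample line
bundle on $Y^\flat$, chosen so that $\eta:=L(-Q)$ is ample. Then $L|_Q$ is
trivial and $\eta|_Q=\cO(1)$. Let $Q^+$ be a smooth quadric of dimension
$2m+1$ having $Q$ as a hyperplane section. The Gysin image of $\delta$ in
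$H^{2m+2}(Q^+)$ is zero by (\ref{eqn:q}).

\begin{lemm}\label{lemm:a}
If $\delta_Y$ is negligible, there exists $a\in H^{2m}(Y)$ such that
$$a|_Q=0,\qquad \eta a=La=\delta_Y,\qquad L^2a=0.$$
\end{lemm}
\begin{proof}
Let $a$ be the solution of $\eta a=\delta_Y$. It is motivated. Hence
$\int_Qa|_Q\,\delta=0$, that is, $a|_Q=\lambda h^m$ for some
$\lambda\in\bQ_l$. Restricting $\eta a=\delta_Y$ to $Q$ gives
$\lambda h^{m+1}=-h\delta=0$. Thus $a|_Q=0$. Consequently $[Q]\cdot a=0$ and
$La=\delta_Y$. Finally $L\delta_Y=0$ because $L|_Q$ is trivial.
\end{proof}

Our first SNCL scheme is $X_1:=Y\cup_QQ^+$, with the ample line bundle
$\eta_1$ obtained from $\eta$ and $\cO_{Q^+}(1)$.

\begin{prop}\label{prop:hl}
If $\delta_Y$ is nonzero and negligible, then
$\eta_1\colon H^{2m}_{\log}(X_1)\lo H^{2m+2}_{\log}(X_1)$ is not injective.
\end{prop}
\begin{proof}
The quadric $Q$ has no odd cohomology. Hence $H^q_{\log}(X_1)=\gr_q$ for even
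$q$, and $\eta_1$ acts through its restriction to $Y\amalg Q^+$. The element
$(a,0)$ lies in ${\rm Ker}\,\rho^{2m}$ and is nonzero. It does not lie in
${\rm Im}\,\gamma^{2m-2}$, because the Gysin map
$H^{2m-2}(Q)\lo H^{2m}(Q^+)$ is injective. On the other hand,
$\eta_1\cdot(a,0)=(\delta_Y,0)=\gamma^{2m}(\delta)$.
\end{proof}

We now define the second SNCL scheme. Let $Z\subset Y\times Y$ be the inverse
image of a general hyperplane section of $Y^\flat\times Y^\flat$ in the Segre
embedding given by $L\boxtimes L$. Set $U:=Y\setminus Q$. Then $Z$ is disjoint
from $Q\times Q$, and
$$S_1:=Z\cap(Q\times Y)=Q\times T_1,\qquad S_2:=Z\cap(Y\times Q)=T_2\times Q,$$
where $T_1,T_2\subset U$ are smooth hyperplane sections of $Y^\flat$. These
intersections are transversal. Together with Bertini's theorem for
$Z^\circ:=Z\cap(U\times U)$, this shows that $Z$ is a smooth variety of
dimension $4m+1$. The divisors $S_1$ and $S_2$ are disjoint, and the normal
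bundle of each is the pull-back of $\cO_Q(-1)$. Set
$$X_2:=(Q^+\times T_1)\cup_{S_1}Z\cup_{S_2}(T_2\times Q^+).$$
The ample line bundles $\cO(1)\boxtimes L$, $\eta\boxtimes\eta$ and
$L\boxtimes\cO(1)$ agree on $S_1$ and $S_2$. Thus $X_2$ is a projective SNCL
scheme with three components and no triple points.

\begin{prop}\label{prop:mw}
If $\delta_Y$ is nonzero and negligible, then
$$N\colon\gr_{4m+2}H^{4m+1}_{\log}(X_2)\lo\gr_{4m}H^{4m+1}_{\log}(X_2)$$
is not injective.
\end{prop}
\begin{proof}
Let $a$ be as in (\ref{lemm:a}) and set
$$v:=(\delta\otimes a|_{T_1},\ -a|_{T_2}\otimes\delta)\in
H^{4m}(S_1)\oplus H^{4m}(S_2).$$
The Gysin image of $a|_{T_1}$ in $Y$ is $La=\delta_Y\neq0$, so $v\neq0$. By
(\ref{eqn:gr}) it suffices to prove that
$v\in{\rm Im}\,\rho^{4m}\cap{\rm Ker}\,\gamma^{4m}$.

Since $\delta_Y\neq0$, there are $b\in H^{2m}(Y)$ and $\lambda\in\bQ_l$ with
$b|_Q=\delta+\lambda h^m$. Since $a|_Q=0$, the restriction of
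$b\otimes a-a\otimes b$ to $S_1\amalg S_2$ is
$$v+(\lambda h^m\otimes a|_{T_1},\ -a|_{T_2}\otimes\lambda h^m).$$
The second summand comes from $Q^+\times T_1$ and $T_2\times Q^+$. Hence
$v\in{\rm Im}\,\rho^{4m}$.

The Gysin images of $v$ in $Q^+\times T_1$ and $T_2\times Q^+$ vanish. By
transversality its Gysin image in $Z$ is $w|_Z$, where
$$w:=\delta_Y\otimes a-a\otimes\delta_Y=La\otimes a-a\otimes La.$$
It remains to prove that $w|_Z=0$. Since $Q$ has no odd cohomology,
$H^{2i}_c(U)={\rm Ker}(H^{2i}(Y)\lo H^{2i}(Q))$ for all $i$. Thus $a$ belongs
to $H^{2m}_c(U)$, and $L^2a=0$ holds in $H^*_c(U)$. Regard $w$ as an element
of $H^{4m+2}_c(U\times U)$. The Gysin map
$$H^{4m+2}_c(Z^\circ)\lo H^{4m+4}_c(U\times U)$$
sends $w|_{Z^\circ}$ to
$$(L\otimes1+1\otimes L)\,w=L^2a\otimes a-a\otimes L^2a=0.$$
This Gysin map is the transpose of the restriction
$H^{4m}(U\times U)\lo H^{4m}(Z^\circ)$, which is bijective by
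(\ref{theo:wl}). Hence $w|_{Z^\circ}=0$ in $H^{4m+2}_c(Z^\circ)$. Its image in
$H^{4m+2}(Z)$ is $w|_Z$.
\end{proof}

\begin{proof}[Proof of {\rm (\ref{theo:main})}]
Suppose that there is a nonzero negligible algebraic class $x$. We may assume
that it is homogeneous. By (\ref{theo:node}) we obtain $Y$ such that
$\delta_Y$ is nonzero and negligible. Then (\ref{prop:mw}) contradicts (a) and
(\ref{prop:hl}) contradicts (b).
\end{proof}

\section{Semisimplicity and independence of $l$}

In this section $\kappa=\ol{\bF}_p$. By Katz and Messing \cite{km}, the
K\"unneth projectors of a smooth projective variety are the classes of cycles
which do not depend on $l$.

\begin{proof}[Proof of {\rm (\ref{coro:ss})}]
(1): An invertible operator is semisimple if a power of it is, so we may
enlarge the finite field. Let $V$ be a geometric component of the given
variety and let $\varphi$ be Frobenius acting on $H^*(V)$. We may assume that
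no ratio of two distinct eigenvalues of $\varphi$ is a root of unity. Then
$\varphi$ is a polynomial in $\varphi^e$ for every $e\geq1$.

The eigenvalues are algebraic numbers (\cite{dw2}). Let $\Phi$ be a
polynomial over $\bQ$ without multiple roots which vanishes at all of them.
Then $\Phi(\varphi)$ is nilpotent, and it is given by an algebraic class in
$H^{2d}(V\times V)$, where $d=\dim V$. All operations in (\ref{defi:mot}) are
Galois equivariant over a sufficiently large finite field. Hence a motivated
endomorphism $u$ of $H^*(V)$ of degree $0$ commutes with a power of $\varphi$,
and therefore with $\varphi$. So $\Phi(\varphi)u$ is nilpotent and has trace
$0$ on each $H^i(V)$. By the Lefschetz trace formula, $\Phi(\varphi)$ is
negligible. By (\ref{theo:main}) it is zero, and $\varphi$ is semisimple.

(2): This follows from (1) as in \cite{fu}. Spread $V$ out to a smooth
projective family over a smooth connected base over a finite field. Let $G$
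and $G'$ be the Zariski closures of the arithmetic and geometric monodromy
groups on $H^i$. The normal subgroup $G'$ is reductive by
\cite[(3.4.1) (iii)]{dw2}. The Frobenius element at a closed point is
semisimple by (1), and the algebraic subgroup which it generates in $G/G'$
has finite index. Hence $G$ is reductive.

(3): Let $\cM'(V)$ be the set of classes $y$ such that $y\otimes\omega$ is
algebraic for some nonzero algebraic class $\omega$ on some smooth projective
variety. These sets are $\bQ$-subspaces and are stable under cup products,
pull-backs and push-forwards. Let $u\colon M_1\lo M_2$ be a Lefschetz
isomorphism of rank $e\geq1$. The spaces $M_k$, their duals and their exterior
powers are cut out by algebraic projectors, and the evaluation and
coevaluation maps are algebraic. Hence $\bigwedge^eu$ is a nonzero algebraic
class. By Cramer's rule, $u^{-1}\otimes\bigwedge^eu$ is the image of
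$\bigwedge^{e-1}u$ under the tensor product of the canonical maps
$$\textstyle\bigwedge^{e-1}M_1^\vee\lo M_1\otimes\bigwedge^eM_1^\vee,\qquad
\bigwedge^{e-1}M_2\lo M_2^\vee\otimes\bigwedge^eM_2.$$
So it is algebraic. Therefore $\cM(V)\subset\cM'(V)$ for all $V$.

If $y\in\cM(V)$ is negligible, then so is the algebraic class
$y\otimes\omega$, by the projection formula. Hence $y=0$ by
(\ref{theo:main}). Finally let $K_0\subset\bQ_l$ be the fraction field of
$\cM({\rm Spec}\,\kappa)$. Any motivated class can be written as
$\sum\lambda_ky_k$, with $y_k\in\cM(V)$ and with $\lambda_k\in\bQ_l$ linearly
independent over $K_0$. The pairing on $\cM(V)$ takes values in $K_0$. If the
sum is negligible, each $y_k$ is therefore negligible, and hence zero.

(4): Under the Lefschetz standard conjecture the inverses in (\ref{defi:mot})
are algebraic (\cite{kw}), so $\cM(V)$ consists of the algebraic classes. A
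numerically trivial cycle then has a negligible class. Apply
(\ref{theo:main}).
\end{proof}

\begin{proof}[Proof of {\rm (\ref{coro:ind})}]
Assume that the log Betti numbers agree. Given a cycle, choose $Y$ as in
(\ref{theo:node}) for both $l$ and $l'$, and consider $X_1$. The map
$\gamma^{2m-2}$ has rank $1$. The map $\rho^{2m}$ has rank $1$ if
$\delta_Y=0$ and rank $2$ otherwise. By (\ref{eqn:gr}),
$$\dim H^{2m}_{\log}(X_1)=
\begin{cases}\dim H^{2m}(Y)-1&(x=0),\\ \dim H^{2m}(Y)-2&(x\neq0).\end{cases}$$
The Betti numbers of $Y$ are independent of $l$ (\cite{km}). Hence the
$l$-adic class of the cycle vanishes if and only if its $l'$-adic class does.

Conversely, the edge morphisms $d_1$ of the weight spectral sequence of a
projective SNCL scheme are algebraic correspondences independent of $l$,
between spaces whose dimensions are independent of $l$. The rank of $d_1$ is
the largest $e$ such that $\bigwedge^ed_1\neq0$, and $\bigwedge^ed_1$ is the
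class of a cycle independent of $l$. If the two homological equivalences
agree, so do the dimensions of the terms $E_2=E_\infty$.
\end{proof}

\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{The weight spectral sequence relative to an SNCD}

Let $X$ be a proper SNCL scheme with a relative SNCD(=simple normal crossing
divisor) $D$, and let $D^{(k)}$ be the disjoint union of the $k$-fold
intersections of the components of $D$. In \cite[(1.1.3)]{nb} Nakkajima has
constructed a spectral sequence
\begin{equation*}
E_1^{-k,q+k}=H^{q-k}_{\log}(D^{(k)})(-k)\Longrightarrow H^q_{\log}(X,D).
\tag{8.0.1}\label{eqn:ss}
\end{equation*}
He has proved its $E_2$-degeneration for special fibers of proper strict
semistable families (\cite[(14.11)]{nb}) and has left the general case open.

\begin{prop}
Over every finite field there is a proper SNCL threefold $X$ with a relative
SNCD $D$ for which $d_2^{-2,4}\neq0$ in {\rm (\ref{eqn:ss})}.
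\end{prop}
\begin{proof}
Take three copies of $\bP(\cO\oplus\cO(1,1))$ over $\bP^1\times\bP^1$ and glue
the zero section of each to the infinity section of the next, cyclically. The
normal bundles are inverse to each other, so we obtain an SNCL scheme $X$. Let
$D_1$ and $D_2$ be the inverse images of $\{\infty\}\times\bP^1$ and
$\bP^1\times\{\infty\}$, and set $D:=D_1\cup D_2$. Then $D^{(2)}$ is a
triangle of lines, and $E_1^{-2,4}=\bQ_l(-2)$ has Frobenius weight $4$.

Each $D_k$ is a cycle of three Hirzebruch surfaces ${\mathbb F}_1$. The
weight $2$ part of $H^2_{\log}(D_k)$ is the middle cohomology of a complex
$\bQ_l^3\lo\bQ_l^6\lo\bQ_l^3$ of Gysin and restriction maps, as in
(\ref{eqn:gr}). On each surface the two sections have independent classes.
Hence the first map is injective, and its transpose, the second map, is
surjective. So this part vanishes and $d_1^{-2,4}=0$.

Let $X^{(0)}$ and $X^{(1)}$ be the disjoint unions of the components and of
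the double loci of $X$. By \cite[(1.1.4), (15.4)]{nb}, the weight $4$ part of
$H^2_{\log}(X,D)$ embeds into the kernel of the sum of signed Gysin maps
$$H^0(X^{(1)}\cap D^{(1)})\oplus H^0(X^{(0)}\cap D^{(2)})\lo
H^2(X^{(1)})\oplus H^2(X^{(0)}\cap D^{(1)}).$$
This map is triangular. It is injective, because the two rulings of
$\bP^1\times\bP^1$ are independent and a fiber of ${\mathbb F}_1$ has nonzero
class. Hence $E_\infty^{-2,4}=0$ in (\ref{eqn:ss}), whereas
$E_2^{-2,4}\neq0$. The spectral sequence is concentrated in the columns
$-2,-1,0$. Therefore $d_2^{-2,4}\neq0$.
\end{proof}

\end{document}
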